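# Distance Between Two Random Graph Processes, with and without Preferential Attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pittel's random graph $G_\alpha(n,M)$ grows on the vertex set $[n]$, a missing edge $uv$ being added with probability proportional to $(d_u+\alpha)(d_v+\alpha)$. For every $\alpha=\alpha(n)\to\infty$ and every $M=M(n)$, we determine, up to $o(1)$, its total variation distance from the uniform graph $G(n,M)$. We do the same for the two processes. This answers a question of Peterson and Pittel, who suspected that the process has a larger threshold for uniformity than its terminal snapshot. That is the case precisely when $M\sim\binom n2$. We also prove Pittel's 2010 conjecture that, for fixed $\alpha>1$, the threshold for connectedness of $G_\alpha(n,M)$ is $n^{1+1/\alpha}$, and we find the limiting probability. The proofs rest on an exact representation of the process by hidden, diffusing vertex weights, valid at all densities.

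## 1. Introduction

Random graphs in which well-connected vertices attract further edges have been studied intensively since the work of Barabási and Albert [2]. In most such models the vertex set grows. Pittel [16], following a proposal of Lovász, studied a model on a fixed vertex set. In his process $\{G_\alpha(n,M)\}$, non-adjacent vertices $u,v$ are joined with probability proportional to $(d_u+\alpha)(d_v+\alpha)$, and the case $\alpha=\infty$ is the Erdős–Rényi process. Pittel located the birth of the giant component. Janson and Warnke [12] found its size throughout the supercritical phase, and Chen [5] treated the subcritical phase.

The standard approach is to allow loops and multiple edges. The resulting multigraph is a Pólya urn, and it is well understood even when dense; see Ráth and Szakács [17]. The transfer theorem of [12] carries results back to simple graphs when $M=O(n)$. For larger $M$ much less is known. In particular, Pittel proved that the multigraph becomes connected at $M\asymp n^{1+1/\alpha}$, and he conjectured the same for $G_\alpha(n,M)$ when $\alpha>1$.

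Peterson and Pittel [15] asked how large $\alpha$ must be for preferential attachment to become invisible. For random $k$-out digraphs they found the threshold $\alpha\asymp\sqrt n$, both for the terminal snapshot and for the whole process. They posed the problem for $G_\alpha(n,M)$, whose distribution has no usable formula, and suspected that here the process has the larger threshold. Comparing the output of a graph process with a uniform graph tends to be delicate. For the degree-restricted process, see Molloy, Surya and Warnke [13] and Harangi and Márton [8].

In this paper we solve the problem of Peterson and Pittel for all $\alpha\to\infty$ and all $M$, and we prove Pittel's conjecture.

Urn models become graphs with independent edges once suitable random weights are revealed, as in Berger et al. [3]. The edges of $G_\alpha(n,M)$ are not exchangeable in time, so de Finetti's theorem supplies no such weights. We construct *moving* weights that reproduce the process exactly. This is an intertwining in the sense of Rogers and Pitman [19]. We then use a relative entropy estimate, in the spirit of Yau [21], to show that the last missing edges are nearly independent given the weights. This works even when the two processes are asymptotically singular.

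## 2. Definition of the Model and Statement of Results

Let $N=\binom n2$. The graph $G_\alpha(n,0)$ is empty. To get $G_\alpha(n,j+1)$, add to $G_\alpha(n,j)$ a non-edge $uv$, chosen with probability proportional to $(d_u+\alpha)(d_v+\alpha)$, where $d_u,d_v$ are the current degrees. Write $\mathbf G_\alpha(n,M)=(G_\alpha(n,j))_{j\le M}$, and let $G(n,M)$ and $\mathbf G(n,M)$ be the uniform counterparts.

Put $p=M/N$, $q=1-p$ and $m=N-M$, and define
$$
\sigma=\frac{n^{3/2}}{\alpha}\sqrt{\frac{p^2}{2}-\frac{p^3}{3}},\qquad
\tau=\sqrt{\frac n2}\;\frac qp\int_0^p\left[\Bigl(\frac{\alpha+np}{\alpha+ns}\Bigr)^2-1\right]\frac{ds}{(1-s)^2}.
$$
With $\mathcal N$ standard normal, let
$$\Psi(x)=\tfrac12\mathbb E\bigl|1-e^{x\mathcal N-x^2/2}\bigr|=\mathbb P(|\mathcal N|\le x/2).$$

**Theorem 1.** *Let $\alpha=\alpha(n)\to\infty$, however slowly, and let $0<M=M(n)<N$ be arbitrary. Then*

(i) $d_{TV}\bigl(\mathbf G_\alpha(n,M),\mathbf G(n,M)\bigr)=\Psi(\sigma)+o(1)$;

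(ii) $d_{TV}\bigl(G_\alpha(n,M),G(n,M)\bigr)=\Psi(\tau)+o(1)$.

To read off the thresholds, set $\tau_0=n^{3/2}pq/\alpha$. The square bracket in $\tau$ has integral $np^2/\alpha$, so
$$
\tau_0/\sqrt2\le\tau\le\tau_0/(\sqrt2\,q^2).\tag{2.1}
$$
Expanding the bracket gives
$$
\tau\sim\sqrt2\,n^{3/2}\,\frac{q\,(\log(1/q)-p)}{p\,\alpha}\qquad\text{if } np=o(\alpha).\tag{2.2}
$$
Squaring $\frac{\alpha+n}{(\alpha+ns)(1-s)}=\frac n{\alpha+ns}+\frac1{1-s}$ and integrating gives
$$
\tau\sim\frac{n^{3/2}q}{\sqrt2}\left(\frac1\alpha+\frac{2\log(1/q)}{\alpha+n}\right)\qquad\text{if } q\to0.\tag{2.3}
$$
There are therefore three regimes.

* If $M=o(N)$, the two distances are asymptotically equal. For $M\gg\sqrt n$, their common threshold is $\alpha\asymp M/\sqrt n$.
* If $M/N$ has a limit in $(0,1)$, both thresholds are $\alpha\asymp n^{3/2}$. At the threshold, the limiting distance between the processes is strictly the larger, by Cauchy–Schwarz applied to $\int_0^p s\,ds/(1-s)$.
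* If $m=o(N)$, the threshold for the process stays at $n^{3/2}$, while that for the snapshot drops. It is $(m/\sqrt n)\log(N/m)$ for $m\gg n^{3/2}/\log n$, and $m/\sqrt n$ for $\sqrt n\ll m\ll n^{3/2}/\log n$. For $m=O(\sqrt n)$, every $\alpha\to\infty$ makes the snapshot asymptotically uniform.

As for the digraphs of [15], a single statistic accounts for the distance between the snapshots. Let $V(G)=\sum_u(d_u-\bar d)^2$, where $\bar d$ is the average degree. Let $S$ be $V$ standardized to mean $0$ and variance $1$ under $G(n,M)$. This is the degree variance statistic used in [1].

**Theorem 2.** *Let $\alpha\to\infty$ and $\tau\to\tau_*\in(0,\infty)$. Under $G(n,M)$ we have $S\Rightarrow\mathcal N$, and the likelihood ratio of $G_\alpha(n,M)$ to $G(n,M)$ is*
$$\exp(\tau_*S-\tau_*^2/2)+o_p(1).$$
*Consequently, the distance between the two distributions of the sum of squared degrees also tends to $\Psi(\tau_*)$.*

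Our last theorem allows fixed $\alpha$. Let $\gamma_1,\dots,\gamma_n$ be Gamma variables with shape $\alpha$ and mean $1$, and let $U_{uv}$ be uniform on $[0,1]$, all independent. Let $K(t)$ be the Norros–Reittu graph [14] consisting of the pairs with $U_{uv}\ge e^{-t\gamma_u\gamma_v}$.

**Theorem 3.** (i) *Fix $c\in(0,1)$. Let $1\le\alpha\le n^2$, $M\to\infty$, $p\le n^{-c}$ and $\varepsilon=n^{-c/2}+M^{-1/3}$. There is a coupling in which, with high probability (w.h.p.),*
$$K((1-\varepsilon)p)\subseteq G_\alpha(n,M)\subseteq K((1+\varepsilon)p).$$

(ii) *If $\alpha>1$ and $x>0$ are fixed and $M\sim xn^{1+1/\alpha}$, then*
$$\mathbb P\bigl(G_\alpha(n,M)\text{ is connected}\bigr)\to\exp\Bigl(-\bigl(\tfrac{\alpha}{2x}\bigr)^\alpha\Bigr).$$

Since connectedness is monotone in $M$, part (ii) proves Pittel's conjecture.

## 3. Preliminary Results

We write $\nu=n-1$, $\ell=\log n$, $\bar t=\min(t,1)$, $p_j=j/N$ and $q_j=1-p_j$. The symbol $\tilde O$ hides fixed powers of $\ell$, and $C,c$ denote positive constants. For $x\in\mathbb R^n$, $|x|$ is the Euclidean norm, $\|x\|_k=(n^{-1}\sum|x_u|^k)^{1/k}$, and $\|x\|=\|x\|_2$. The all-ones matrix is $J$. A *cherry* is a pair of adjacent edges.

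Given a graph, let $A$ be the adjacency matrix of its **complement**, and put
$$
c_u=\nu-d_u,\qquad X_u=d_u-\bar d,\qquad \beta=\alpha+\bar d,\qquad y_u=\frac{d_u+\alpha}{\beta}=1+\frac{X_u}\beta .
$$
Adding the edge $uv$ changes $V$ by
$$2(X_u+X_v)+2-4/n.\tag{3.1}$$
If $\sum_ux_u=0$, then $-(Ax)_u$ is the sum of $x$ over $u$ and its neighbours. For such $x$ and $\alpha\ge1$,
$$
|(Ax)_u|\le\beta y_u\|x\|_\infty,\qquad |(Ax)_u|\le\|x\|\sqrt{n\min(\beta y_u,c_u)}.\tag{3.2}
$$

**Lemma 1 (The uniform process).** *Let $V_j=V(G(n,j))$, $V_j^0=\mathbb EV_j$ and $\tilde V_j=V_j-V_j^0$. Then $V_j^0=(1+O(1/n))n^2p_jq_j$. The sequence $\tilde V_j/(N-j)_2$ is a martingale, and $\tilde V_j/(j)_2$ is a reversed martingale. For $2\le j\le k\le N-2$,*
$$
\operatorname{Var}V_j=\frac{32+o(1)}{n^5}(j)_2(N-j)_2,\qquad \operatorname{Corr}(V_j,V_k)^2=\frac{(j)_2(N-k)_2}{(k)_2(N-j)_2}.
$$

*Proof.* Degrees are hypergeometric, which gives $V_j^0$. The average of $X_u+X_v$ over non-edges is $\sum_uc_uX_u/(N-j)=-V_j/(N-j)$. With (3.1), this gives the first martingale, and complementation gives the second.

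Computing $\operatorname{Cov}(V_j,V_k)$ from each martingale yields the correlation, and shows that $\operatorname{Var}V_j/((j)_2(N-j)_2)$ does not depend on $j$. Finally, $V_2$ is a constant plus twice a Bernoulli variable of mean $4/(n+1)$. ∎

Let $A^{(r)}$ be the adjacency matrix of $\{uv:U_{uv}<r\}$. Apply Chernoff's bound and the matrix Bernstein inequality [20] at the multiples of $n^{-3}$. W.h.p., for all $r\in[0,1]$,
$$
\max_u|(A^{(r)}\mathbf 1)_u-nr|+\|A^{(r)}-rJ\|_{op}=\tilde O(\sqrt{nr}+1),\qquad
\tfrac12\mathbf 1^TA^{(r)}\mathbf 1=Nr+\tilde O(n\sqrt r+1).\tag{3.3}
$$

We now construct the hidden weights. In the rest of this section $1\le\alpha\le n^2$.

**Definition.** Let $b(t)=\alpha+\nu(1-e^{-t})$. We define a graph $G_t$ together with a vector $z(t)\in\mathbb R^n$. With $A,\beta,y$ referring to $G_t$, put
$$
g_u=\frac{ne^{z_u}}{\sum_ve^{z_v}},\qquad f=g-\mathbf 1,\qquad\delta=y-g,\qquad\lambda=\frac{n\beta}{n\beta+1}.
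$$
Let $P(t)$ be the matrix with zero diagonal and entries $P_{uv}(t)=\exp(-\int_0^tg_ug_v\,ds)$. The pair $uv$ is a non-edge of $G_t$ if and only if $U_{uv}<P_{uv}(t)$. Thus a missing edge appears at rate $g_ug_v$. Start from $z_u(0)=\log\gamma_u$, and let
$$
dz=\theta\,dt+dZ,\qquad
\theta=-\lambda f+\frac\lambda\beta Af+\frac\lambda{2\beta}A\delta+\Bigl(\frac\beta b-\lambda\Bigr)\delta .\tag{3.4}
$$
Here $Z(t)=\int_0^t\sqrt{2/b}\,dB$, and $B$ is an independent standard Brownian motion in $\mathbb R^n$.

Both $f$ and $\delta$ have sum zero. Also $b\asymp\alpha+n\bar t$, and since $b'=\alpha+\nu-b$,
$$
\int_0^t\frac{ds}{b(s)}=\frac{t+\log(b(t)/\alpha)}{\alpha+\nu}.\tag{3.5}
$$

**Lemma 2 (Hidden weights).** *By itself, $(G_t)$ is a Markov chain in which a missing edge $uv$ appears at rate $\lambda y_uy_v$. Its jump chain is therefore $(G_\alpha(n,j))_j$. Given $(G_s)_{s\le t}$, the vector $g(t)/n$ is Dirichlet with parameters $d_u+\alpha$.*

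*Proof.* Regard $z$ modulo constant vectors. In this coordinate, the Dirichlet law attached to a graph $G$ has density
$$
\Phi_G(z)=C_n\frac{\Gamma(n\beta)}{\prod_u\Gamma(d_u+\alpha)}\prod_u(g_u/n)^{d_u+\alpha}.
$$
Directly from this formula,
$$
\nabla\log\Phi_G=\beta\delta,\qquad g_ug_v\Phi_G=\lambda y_uy_v\Phi_{G+uv}.\tag{3.6}
$$

Since $c_u=\nu+\alpha-\beta y_u$, modulo constant vectors we have
$$\theta=\theta^0+b^{-1}\nabla\log\Phi_G,\qquad \theta^0=\frac{\lambda}{2\beta}A(g+y).$$
The second summand, together with the noise, preserves $\Phi_G$. For the first, $\partial_ug_v=-g_ug_v/n$ when $v\ne u$. Hence
$$
-\frac{\operatorname{div}(\theta^0\Phi_G)}{\Phi_G}
=\frac{\lambda}{2n\beta}g^TAg+\frac\lambda2\bigl(g^TAg-y^TAy\bigr)
=\frac12g^TAg-\frac\lambda2y^TAy.
$$

Freeze the graph at $G$, and kill the diffusion at the total jump rate $\frac12g^TAg$. The last display says that $\Phi_G$ is an eigenfunction of the adjoint generator, with eigenvalue $-\Lambda=-\frac\lambda2y^TAy$. The coefficients are smooth with bounded derivatives, and $\Phi_G$ decays exponentially, so integration by parts is justified. If $z$ has density $\Phi_G$ at some time, then after a further time $h$ the killed diffusion has density $e^{-\Lambda h}\Phi_G$.

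By (3.6), the next jump occurs after time $h$, adds $uv$, and finds the weights at $z$ with joint density $e^{-\Lambda h}\lambda y_uy_v\Phi_{G+uv}(z)$. The initial density is $\Phi_\emptyset$. Induction on the number of jumps completes the proof. ∎

**Lemma 3 (Rough bounds).** *W.h.p., for all $t\le2\ell$ and all $u$,*
$$
|\delta_u|\le\ell^2\sqrt{y_u/\beta},\qquad \sqrt{y_u}\le\sqrt{g_u}+\ell^2/\sqrt\beta,\qquad Z_u=\tilde O\bigl((\alpha+n)^{-1/2}\bigr),\qquad\beta\le Cb.
$$

*Proof.* A Gamma variable with shape $w\ge1$ and scale $1$ lies within $\ell^{3/2}\sqrt w$ of $w$, except with probability $2e^{-c\ell^{3/2}}$. By Lemma 2, w.h.p. the first bound holds, with room to spare, at all multiples of $n^{-20}$.

The jump rate is at most $n^2/2$, and $\|\theta\|_\infty=O(n^2)$. So w.h.p. each cell of this grid contains at most one jump, and $g$ moves by $O(n^{-8})$ in it. This extends the first bound to all times, and the second bound follows from it. The third follows from (3.5). The fourth follows by comparing the edge count with a Poisson process of rate $n^2/2$. ∎

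For a sufficiently large absolute constant $C_0$, put
$$\kappa=\alpha^{-1/2}+\ell^{C_0}(\alpha+n)^{-1/2}.$$
If $\alpha\to\infty$, then $\kappa\to0$, $\kappa=\tilde O(\alpha^{-1/2})$ and $\kappa^2=o(\alpha^{-1/2})$.

**Lemma 4 (Relaxation of the weights).** *Let $\alpha\to\infty$. There are random numbers $\psi_u\ge\kappa$ such that w.h.p. $\|\psi\|_k\le C_k\kappa$ for each fixed $k$, and, for all $t\le2\ell$,*
$$
\beta\sim b,\qquad\|g\|_\infty\le\ell^2,\qquad\max(g_u,1/g_u)-1\le\psi_ue^{-t/2}+\kappa/\ell .
$$
*In particular, $\|\psi\|_\infty\le n^{o(1)}\alpha^{-1/2}$.*

*Proof.* Define $\tilde g$ from $z-Z$ as $g$ is defined from $z$. Its paths are absolutely continuous, and $\tilde g_u/g_u=1+\tilde O((\alpha+n)^{-1/2})$. Put
$$
\varphi_u=\max(\tilde g_u,1/\tilde g_u)-1,\qquad\hat g_u=1+g_u(0),\qquad\Omega_u=(1+\varphi_u(0))e^{\sqrt{\hat g_u}}.
$$
By the Gamma moments and Chebyshev's inequality, w.h.p. $\|\varphi(0)\|_k=O(\alpha^{-1/2})$ and $\|\Omega\|_k=O(1)$. Also $\|\hat g\|_\infty=O(\ell)$.

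Let $\omega(t)=\ell^{C_0-2}\sqrt{\alpha+n}/b(t)$. Then $\omega\ge\ell^{C_0-2}b^{-1/2}$ and $\int_0^{2\ell}\omega=o(\kappa)$, while $\omega(t)\le\omega(1)=o(\kappa/\ell)$ for $t\ge1$.

We work up to the first time at which $\|\varphi\|=\sqrt\kappa$ or $\|g\|_\infty=\ell^2$. The bounds below show that this does not happen by time $2\ell$.

The number $m(t)$ of non-edges decreases at rate $\frac12g^TAg=m(t)+O(n^2\sqrt\kappa)$. Its martingale part is a time-changed compensated Poisson process. Therefore
$$m(t)=Ne^{-t}+O(n^2\bar t\sqrt\kappa)+\tilde O(n\sqrt t+1),$$
and so $\beta\sim b$. Lemma 3 now gives $\|y\|_\infty=\tilde O(1)$ and $\|\delta\|_\infty=\tilde O(b^{-1/2})$. By (3.2),
$$\theta_u=-\lambda(\tilde g_u-1)+\lambda\beta^{-1}(A(\tilde g-\mathbf 1))_u+O(\omega).$$
Since $(\log\tilde g_u)'=\theta_u-n^{-1}\sum_v\tilde g_v\theta_v$, another use of (3.2) and Lemma 3 gives
$$(\log\tilde g_u)'=-\lambda(\tilde g_u-1)+e_u,$$
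where
$$
\begin{aligned}
&|e_u|\le C\|\varphi\|\sqrt{(1+\tilde g_u)/t}+C\omega&&(t\le1),\\
&|e_u|\le C\|\varphi\|+C\omega,\qquad\|e\|\le\bigl(Ce^{-t/2}+o(1)\bigr)\|\varphi\|+C\omega&&(t\ge1).
\end{aligned}
$$

First let $t\le1$. If $\tilde g_u$ crossed $[\hat g_u,20\hat g_u]$ upwards during an interval of length $h$, we would have
$$\log20\le1-\hat g_uh/2+C\sqrt{\kappa\hat g_uh}+o(1)\le1+o(1).$$
So $\tilde g_u\le20\hat g_u$. The term $-\lambda(\tilde g_u-1)$ decreases $|\log\tilde g_u|$. Hence
$$
|\log\tilde g_u(t)|\le|\log\tilde g_u(0)|+C\sqrt{\hat g_u}\,I(t),\qquad I(t)=\int_0^t\bigl(\|\varphi\|s^{-1/2}+\omega\bigr)\,ds=o(1).
$$
Exponentiating, $\varphi_u(t)\le\varphi_u(0)+C\Omega_uI(t)$. Taking norms and using Gronwall's lemma, we get $I(1)\le C\kappa$. Thus $\varphi_u\le\varphi_u(0)+C\kappa\Omega_u$ on $[0,1]$.

For $t\ge1$ we have $\|e\|_\infty=o(1)$, so $\tilde g_u$ decreases whenever it exceeds $2$. Moreover,
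$$\varphi_u'\le-\lambda\varphi_u+(1+\varphi_u)|e_u|\le-\tfrac34\varphi_u+|e_u|.$$
Taking norms gives $\|\varphi\|\le C\kappa e^{-t/2}+C\omega(1)$. Substituting this into the bound on $|e_u|$ gives
$$\varphi_u(t)\le C(\varphi_u(1)+\kappa)e^{-t/2}+C\omega(1).$$
The lemma follows with $\psi_u=C(\varphi_u(0)+\kappa\Omega_u)$. ∎

**Corollary 1.** *Let $\alpha\to\infty$, $\xi(t)=\int_0^tf\,ds$ and $D=ne^{-t}$. W.h.p., for all $t\le2\ell$:*

(i) $e^tP_{uv}=1-\xi_u-\xi_v+\bar tR_{uv}$, *where*
$$|\xi_u|\le4\bar t\psi_u,\qquad|R_{uv}|\le C(\psi_u+\psi_v)^2(1+\psi_u)^6(1+\psi_v)^6.$$

(ii) *The average of the $P_{uv}$ is $e^{-t}(1+O(\bar t\kappa^2))$, and $\|P-e^{-t}J\|_{op}\le1+Cn\kappa\bar te^{-t}$.*

(iii) $\max_u|c_u-D|+\|A-e^{-t}J\|_{op}\le n^{o(1)}\bigl(D\alpha^{-1/2}+\sqrt D+1\bigr)$.

(iv) $m(t)\le n^{2+o(1)}e^{-t}$ *and* $(\beta/b-1)^2\le n^{o(1)}e^{-t}/\alpha$.

*Proof.* We have $-\log(e^tP_{uv})=\xi_u+\xi_v+\int_0^tf_uf_v$, and the last term is $O(\bar t\psi_u\psi_v)$. Also $g_ug_v\ge1-(1-g_u)_+-(1-g_v)_+$, and
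$$\int_0^t(1-g_u)_+\le\int_0^\infty\min(1,\psi_ue^{-s/2})\,ds+2\kappa\le4\log(1+\psi_u)+2\kappa.$$
Now (i) follows from $|e^{-x}-1+x|\le x^2\max(1,e^{-x})$. For (ii), use $\sum_u\xi_u=0$ and bound the operator norm of the off-diagonal part by its Frobenius norm.

By (i), $|e^tP_{uv}-1|\le\bar t\eta$ with $\eta=n^{o(1)}\alpha^{-1/2}$. So $A$ lies entrywise between the matrices $A^{(r)}$ with $r=e^{-t}(1\pm\bar t\eta)$, truncated to $[0,1]$. The operator norm of a symmetric nonnegative matrix is at most its largest row sum, so (3.3) gives (iii). It also gives (iv), because $\beta-b=2(Ne^{-t}-m(t))/n$ and $e^{-t}\ge n^{-2}$. ∎

## 4. Proof of Theorem 3

(i) W.h.p. $\max_u\gamma_u=O(\ell)$, and the average of the $\gamma_u$ is $1+\tilde O(n^{-1/2})$. As long as $\|g\|_\infty\le\ell^2$, Lemma 3 and (3.2) give $\|\theta\|_\infty=\tilde O(1)$. Hence, for all $u$ and $t\le2p$,
$$g_u(t)=\gamma_u\bigl(1+\tilde O(p+n^{-1/2})\bigr)=\gamma_u(1+o(\varepsilon)).$$
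It follows that
$$K((1-\varepsilon)p)\subseteq G_{(1-\varepsilon/2)p}\subseteq K((1-\varepsilon/4)p).$$
The last graph has $M(1-\varepsilon/4+o(\varepsilon))+O_p(\sqrt M)$ edges, which is fewer than $M$ w.h.p. By Lemma 2, this proves the first inclusion. The second is symmetric.

(ii) By (i), it suffices to treat $K(t)$ with $nt\sim2xn^{1/\alpha}$. Call $u$ *heavy* if $\gamma_u\ge n^{-1/(2\alpha)}$, and *light* otherwise. The vertices with $\gamma_u\ge1$ are linear in number, and their subgraph contains a binomial random graph of average degree $\asymp n^{1/\alpha}$. W.h.p. this subgraph is connected, and every other heavy vertex has a neighbour in it.

The heavy vertices have total weight $(1+o(1))n$. Condition on them and on their weights. The light vertices then fail to have a heavy neighbour independently of one another. The number of failures is asymptotically Poisson, with mean
$$\lim n\,\mathbb Ee^{-nt\gamma_1}=\lim n(1+nt/\alpha)^{-\alpha}=\bigl(\tfrac{\alpha}{2x}\bigr)^\alpha.$$
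W.h.p. each failing vertex has weight at most $3\ell/(nt)$, so it has a light neighbour with probability $O(\ell n^{-1/(2\alpha)})$. Thus w.h.p. all failing vertices are isolated, and $K(t)$ is connected exactly when there are none. ∎

## 5. Proof of Theorem 1(i), and of Theorem 1(ii) in the Case $q\asymp1$, $\tau_0=O(1)$

From now on $\alpha\to\infty$. We pass freely to subsequences along which the parameters have limits, finite or infinite.

*Proof of Theorem 1(i).* Suppose first that $\sigma\to\sigma_*<\infty$. Then $np=O(\alpha/\sqrt n)$, so $\beta\sim\alpha$ up to step $M$. We work under the uniform process.

At step $j$, let $uv$ be the next edge, let $x=X/\beta$, and let $\zeta_j$ be the average of $y_uy_v$ over non-edges. The likelihood ratio is $L=\prod_{j<M}y_uy_v/\zeta_j$. Put
$$\Delta_j=\alpha^{-1}\bigl(X_u+X_v-\mathbb E[X_u+X_v\mid G(n,j)]\bigr).$$
Given $uv$, the degree $d_u$ is hypergeometric. So $\mathbb EX_u^2=O(np)$ and $\mathbb EX_u^4=O(np+n^2p^2)$, whence
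$$
\sum_j\mathbb E\Delta_j^2=O(\sigma^2),\qquad\sum_j\mathbb E(x_u^4+x_v^4)=O\bigl(\sigma^2(1+np)/\alpha^2\bigr)=o(1).\tag{5.1}
$$
Now $y_uy_v=1+x_u+x_v+x_ux_v$. By (5.1), $\max_j|\zeta_j-1|=o_p(1)$, and the centred products $x_ux_v$ have total variance $o(1)$. Therefore
$$\log L=\sum_j\Delta_j-\frac12\sum_j\Delta_j^2+o_p(1).$$
If $\sigma_*=0$, then $L\to1$ in probability, as required.

Let $\sigma_*>0$. By (3.3), w.h.p. and uniformly over $q_j\ge\varepsilon$ for any fixed $\varepsilon>0$,
$$
\alpha^2\,\mathbb E[\Delta_j^2\mid G(n,j)]=\frac{\sum_uc_uX_u^2+X^TAX}{N-j}-\frac{V_j^2}{(N-j)^2}=(2+o(1))\frac{V_j}n.\tag{5.2}
$$
By Lemma 1, $V_j/(n^2p_jq_j)\to1$ in $L^2$, uniformly in $0<j<N$. The steps with $q_j<\varepsilon$ contribute $O(\varepsilon)$ to $\sum_j\mathbb E\Delta_j^2$. So the conditional variances add up to
$$2nN\alpha^{-2}\int_0^ps(1-s)\,ds+o_p(1)=\sigma_*^2+o_p(1).$$
Lyapunov's condition holds by (5.1), and the martingale central limit theorem [7] gives $\log L\Rightarrow\sigma_*\mathcal N-\sigma_*^2/2$. The distance is $\mathbb E(1-L)_+\to\Psi(\sigma_*)$.

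If $\sigma\to\infty$, stop at an earlier step where $\sigma$ tends to a large constant. Stopping cannot increase the distance, so the distance tends to $1$. ∎

If $\alpha>n^2$, then $\sigma\to0$, and $\tau\to0$ by (2.2). In that case (ii) follows from (i). We assume $\alpha\le n^2$ in what follows.

**Proposition 1.** *Theorems 1(ii) and 2 hold if $q\asymp1$ and $\tau_0=O(1)$.*

*Proof.* Here $\sigma\asymp\tau\asymp\tau_0$. By part (i), we may assume that $\sigma\to\sigma_*>0$ and $\tau\to\tau_*>0$. By (3.1),
$$2\alpha\Delta_j=\tilde V_{j+1}-\tilde V_j+2\tilde V_j/(N-j).$$
Solving for $\tilde V_M$ gives
$$\tilde V_M=2\alpha\sum_{j<M}\Delta_j\,\frac{(N-M)_2}{(N-j-1)_2}.$$
By (5.2), the conditional variances here add up asymptotically to $4n^3q^4\int_0^ps(1-s)^{-3}ds=2n^3p^2q^2$. Hence $S\Rightarrow\mathcal N$.

Summing over $j$ instead gives
$$\sum_j\Delta_j=\frac1{2\alpha}\Bigl(\tilde V_M+2\sum_{j<M}\frac{\tilde V_j}{N-j}\Bigr).$$
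By the reversed martingale of Lemma 1 and (2.2), the conditional mean of this sum given $G(n,M)$ is
$$(1+o(1))\frac{\tilde V_M}{2\alpha}\Bigl(1+\frac2{p^2}\int_0^p\frac{s^2\,ds}{1-s}\Bigr)=(\tau_*+o(1))S.$$
Let $Y$ be the sum minus this conditional mean.

If $p\to0$, then $\operatorname{Var}Y=O(p^2)\to0$ by Lemma 1. Otherwise $\alpha\asymp n^{3/2}$, and we run the process backwards from $G(n,M)$. Then $Y$ is a linear combination, with bounded deterministic coefficients, of the differences $\Delta_j$ belonging to the process of complements. These satisfy (5.1) and (5.2).

In both cases $Y$ is, conditionally on $G(n,M)$, asymptotically centred normal with a deterministic variance. This variance must be $\sigma_*^2-\tau_*^2$. By Fatou's lemma,
$$\mathbb E[L\mid G(n,M)]\ge\exp(\tau_*S-\tau_*^2/2)-o_p(1).$$
The left side and the limit of the right side both have mean $1$, so equality holds up to $o_p(1)$.

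This is the approximation in Theorem 2. It implies that the distance tends to $\Psi(\tau_*)$, and that the event $\{S<\tau_*/2\}$ attains this value in the limit. ∎

## 6. Proof of Theorem 1(ii): The Case $q\to0$, $\tau_0\le n^{1/7}$

Here the two processes may be asymptotically singular while their snapshots are close. We first show that the missing edges are nearly independent given the weights, and we estimate their probabilities. We then show that, once the vertex labels are forgotten, only the variance of the expected degrees matters.

Let $\mathcal F_t$ be generated by $(z(s))_{s\le t}$, and let $\mu_t$ be the conditional law of $A$ at time $t$ given $\mathcal F_t$. Let $\pi_t$ be the law with independent entries of means $P_{uv}(t)$. Write $H_t=\mathrm{KL}(\mu_t\|\pi_t)$ for the relative entropy. We use the entropy inequality
$$\mathbb E_\mu F\le \mathrm{KL}(\mu\|\pi)+\log\mathbb E_\pi e^F.\tag{6.1}$$

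Given a deterministic $r\in[n^{-7/4},1)$, let $t_0=\log(1/r)$, and let $T$ be the time at which the average of the $P_{uv}$ equals $r$. By Corollary 1(ii), w.h.p.
$$T=t_0+O(\kappa^2\bar t_0).\tag{6.2}$$
Put $t_1=\ell/3$ and $\hat\beta=\alpha+\nu-\mathbf 1^TP\mathbf 1/n$. We approximate the drift $\theta$ by the $\mathcal F_t$-measurable vector
$$\bar\theta=-f+\mathbf 1_{\{t\le t_1\}}Pf/\hat\beta.$$

**Proposition 2 (Conditional independence).** *After a modification of the process that affects it on $[0,2\ell]$ with probability $o(1)$, w.h.p.*
$$H_T\le n^{1.34}\,r/\alpha\qquad\text{and}\qquad\int_0^{2\ell}\|\theta-\bar\theta\|\,dt=o(\alpha^{-1/2}).$$

*Proof.* Set $\varepsilon=10^{-3}$ and $B_n=n^{4/3+\varepsilon}/\alpha$.

*Step 1: the hidden part of the drift.* Write $\theta-\bar\theta=\theta^{(1)}+\theta^{(2)}$, where
$$
\theta^{(1)}=\mathbf 1_{\{t\le t_1\}}\Bigl(\frac{\lambda Af}\beta-\frac{Pf}{\hat\beta}\Bigr),\qquad
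\theta^{(2)}=(1-\lambda)(f+\delta)+\Bigl(\frac\beta b-1\Bigr)\delta+\frac{\lambda A\delta}{2\beta}+\mathbf 1_{\{t>t_1\}}\frac{\lambda Af}\beta.
$$
By Lemma 4 and Corollary 1(ii), w.h.p. for all $t\le2\ell$,
$$\beta,\hat\beta\in[b/2,2b],\qquad\|f\|\le C\kappa,\qquad|Pf|\le Cb|f|.\tag{6.3}$$
We have $|\beta-\hat\beta|\le\|A-P\|_{op}$ and $1-\lambda\le1/(n\beta)$. So (6.3) implies
$$b|\theta^{(1)}|^2\le C\kappa^2\frac nb\bigl(1+\|A-P\|_{op}^2\bigr)\mathbf 1_{\{t\le t_1\}}.\tag{6.4}$$

We claim that w.h.p.
$$\int_0^{2\ell}e^t\,b\,|\theta^{(2)}|^2\,dt\le B_n.\tag{6.5}$$
The first summand of $\theta^{(2)}$ contributes $\tilde O(n/\alpha)$, since $e^t\le n^2$. The second contributes $n^{1+o(1)}/\alpha$, by $b|\delta|^2=\tilde O(n)$ and Corollary 1(iv).

For the third, Lemma 2 and the variance of a Beta variable give
$$\mathbb E\bigl[|A\delta|^2\mid G_t\bigr]\le\sum_{u,v}A_{uv}y_v/\beta.$$
W.h.p. the right side is at most $n^{2+o(1)}e^{-t}/b$ for all $t$. By Markov's inequality and (3.5), the contribution is at most $n^{2+o(1)}\int_0^{2\ell}b^{-2}\le n^{1+o(1)}/\alpha$.

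In the fourth summand, write $f=X/\beta-\delta$. The part with $\delta$ has just been bounded. For $t>t_1$ we have $D\le n^{2/3}$ and $b\asymp\alpha+n$. Corollary 1(iii) then gives
$$
e^tb^{-3}|AX|^2\le n^{1+o(1)}e^tb^{-3}(D+1)^2(D^2/\alpha+D+1)\le n^{4/3+o(1)}/\alpha .
$$
This proves (6.5).

The modification is as follows. As soon as (6.3) fails, or the running integral in (6.5) reaches $B_n$, replace the drift by $\bar\theta$ for good and set $\theta^{(1)}=\theta^{(2)}=0$. Edges still appear at rates $g_ug_v$. Now (6.4) and (6.5) hold surely.

*Step 2: evolution of the entropy.* Let $\mathcal L_t$ be the generator that switches each entry $A_{uv}$ off at rate $g_ug_v$. Then $\pi_t'=\pi_t\mathcal L_t$. For fixed $n$ the drift is bounded, and the jumps are orthogonal to $B$. The filtering equation of Fujisaki, Kallianpur and Kunita [6] therefore reads
$$d\mu_t(a)=(\mu_t\mathcal L_t)(a)\,dt+\sqrt{b/2}\;\mu_t(a)\,(\theta^a-\hat\theta)\cdot dW.$$
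Here $W$ is an $\mathcal F_t$-Brownian motion, $\hat\theta=\mathbb E[\theta\mid\mathcal F_t]$, and $\theta^a=\mathbb E[\theta\mid\mathcal F_t,A=a]$.

By Girsanov's theorem, our law is equivalent to the one with zero drift, under which $\mu_t=\pi_t$. So $\mu_t$ has full support for $t>0$, and $\mathbb EH_t\to0$ as $t\downarrow0$. We may thus apply Itô's formula to $H_t$. Its second-order term is
$$\frac b4\sum_a\mu_t(a)|\theta^a-\hat\theta|^2\le\frac b4\,\mathbb E\bigl[|\theta-\bar\theta|^2\mid\mathcal F_t\bigr].$$

The first-order drift is at most $-g_{\min}^2H_t$, where $g_{\min}=\min_ug_u$. Indeed, the kernel $e^{h\mathcal L_t}$ keeps an independent random set $\mathcal S$ of coordinates and resets the others to $0$. Since $\pi_t$ is a product measure, the relative entropy of the marginals on $\mathcal S$ is at most the sum over $\mathcal S$ of the terms in the chain rule for $H_t$. Each coordinate is kept with probability at most $e^{-hg_{\min}^2}$. By convexity, the kernel multiplies the relative entropy by at most this factor.

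Hoeffding's inequality and a net of the unit sphere give $\mathbb E_{\pi_t}\exp(c\|A-P\|_{op}^2)\le e^{Cn}$. By (6.1), $\mathbb E_{\mu_t}\|A-P\|_{op}^2\le C(n+H_t)$. So, up to a local martingale,
$$
dH_t\le\Bigl(-g_{\min}^2H_t+C\kappa^2\frac nb(n+H_t)\mathbf 1_{\{t\le t_1\}}+\mathbb E\bigl[b|\theta^{(2)}|^2\mid\mathcal F_t\bigr]\Bigr)dt.
$$

*Step 3: integration.* Let $T'$ be the first time after $\varepsilon\ell$ at which $g_{\min}^2\le1-\varepsilon$, capped at $2\ell$. By Lemma 4, $T'=2\ell$ w.h.p. Put
$$\chi(t)=(1-\varepsilon)(t-\varepsilon\ell)_+-C\kappa^2\int_0^{\min(t,t_1)}\frac nb\,ds.$$
By (3.5) and $\kappa\to0$, we have $t-4\varepsilon\ell\le\chi(t)\le t$ on $[0,2\ell]$. For every $\mathcal F_t$-stopping time $T''\le T'$, localization and Fatou's lemma give
$$\mathbb E\bigl[e^{\chi(T'')}H_{T''}\bigr]\le C\kappa^2\int_0^{t_1}e^t\frac{n^2}b\,dt+B_n\le2B_n.$$
Take $T''=\min(T,T')$. Markov's inequality and (6.2) give the first assertion.

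Taking $T''=\min(t,T')$ gives $\mathbb E[H_t;\,t<T']\le2n^{4\varepsilon}B_n$. With (6.4) and (6.5), this yields $\mathbb E\int_0^{T'}b|\theta-\bar\theta|^2dt\le n^{5\varepsilon}B_n$. By Cauchy–Schwarz and (3.5), w.h.p.
$$\int_0^{2\ell}\|\theta-\bar\theta\|\,dt\le\Bigl(n^{6\varepsilon}B_n\int_0^{2\ell}\frac{dt}{nb}\Bigr)^{1/2}=o(\alpha^{-1/2}).\qquad∎$$

**Proposition 3 (The expected degrees).** *Write $P_{uv}(T)=r(1+a_{uv})$, and let $a$ be the vector with entries $a_u=\nu^{-1}\sum_{v\ne u}a_{uv}$. W.h.p. $\max|a_{uv}|\le n^{o(1)}\alpha^{-1/2}$, $\|a\|_3=o(1)$, and*
$$\|a\|^2\sim\rho(t_0):=\frac{(1-e^{-t_0})^2}\alpha+2\int_0^{t_0}(1-e^{s-t_0})^2\frac{ds}{b(s)}.$$
*If $r\to0$, then $\rho(t_0)\sim1/\alpha+2t_0/(\alpha+n)$.*

*Proof.* Corollary 1(i) gives the first two assertions. It also gives $\|a+\xi(T)\|=o(\bar t_0\alpha^{-1/2})$.

Let $x^\circ$ denote a vector $x$ minus its average. Since $0\le g-1-\log g\le(\max(g,1/g)-1)^2$, Lemma 4 gives
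$$\|f-z^\circ\|\le C\kappa^2(e^{-t}+\ell^{-2}).$$
By Corollary 1(ii), $\|Pf\|/\hat\beta\le C(\kappa/b+\kappa^2e^{-t})$. Proposition 2 now shows that
$$dz^\circ=-z^\circ dt+dZ^\circ+\theta^*\,dt,\qquad\int_0^{2\ell}\|\theta^*\|\,dt=o(\alpha^{-1/2}).$$

Let $F(t)=e^{-t}z^\circ(0)+\int_0^te^{s-t}dZ^\circ(s)$. Both the supremum and the integral of $\|f-F\|$ over $[0,2\ell]$ are $o(\alpha^{-1/2})$. Also $\mathbb E\|F(t)\|^2=O(1/\alpha)$. By (6.2), up to an error of norm $o_p(\bar t_0\alpha^{-1/2})$, the vector $\xi(T)$ equals
$$\int_0^{t_0}F\,dt=(1-e^{-t_0})z^\circ(0)+\int_0^{t_0}(1-e^{s-t_0})\,dZ^\circ(s).$$

Before centring, the coordinates of this vector are IID. Their variance is $(1+o(1))\rho(t_0)$, because $\operatorname{Var}\log\gamma_1\sim1/\alpha$, and their standardized fourth moment is bounded. Since $\rho(t_0)\ge c\,\bar t_0^{\,2}/\alpha$, the law of large numbers gives $\|a\|^2\sim\rho(t_0)$. The last assertion follows from (3.5) and $b\le\alpha+n$. ∎

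For a graph with edge indicators $x_e$, let
$$S_r=\frac{\sqrt2}{n^{3/2}r}\sum(x_e-r)(x_{e'}-r),$$
the sum being over the cherries $\{e,e'\}$ of the complete graph. The next lemma identifies a likelihood ratio by matching its second moment, as in Janson [10]. Its comparison of permutations with independent samples adapts an idea of Hoeffding [9].

**Lemma 5 (Forgetting the labels).** *Let $r\to0$. Let $r(1+a_{uv})$ be deterministic probabilities with average $r$, and define the vector $a$ as above. Suppose that*
$$\max|a_{uv}|\le\eta\le n^{o(1)},\qquad nr\eta^2\to0,\qquad\|a\|\to0,\qquad n^{3/2}r\|a\|^2/\sqrt2\to\tau_*<\infty.$$
*Draw edges independently with these probabilities, and relabel the vertices uniformly at random. Let $L$ be the likelihood ratio of the result to the binomial random graph of density $r$. Under the binomial graph, $\limsup\mathbb EL^2\le e^{\tau_*^2}$. If $\tau_*>0$, then also $S_r\Rightarrow\mathcal N$ and $L=\exp(\tau_*S_r-\tau_*^2/2)+o_p(1)$.*

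*Proof.* Let $r'=r/(1-r)$, and let $\varpi$ be a uniform permutation of $[n]$. Then
$$\mathbb EL^2=\mathbb E\prod_e(1+r'a_ea_{\varpi e})\le\mathbb E\exp\Bigl(r'\sum_ea_ea_{\varpi e}\Bigr).$$
Write $a_{uv}=\tilde a_u+\tilde a_v+h_{uv}$, with $\tilde a=\nu a/(n-2)$, and set $h_{uu}=0$. The rows of $h$ sum to zero, and $|h_{uv}|\le4\eta$. The exponent equals $Q_1+Q_2$, where
$$Q_1=r'(n-2)\sum_u\tilde a_u\tilde a_{\varpi u},\qquad Q_2=r'\sum_{u<v}h_{uv}h_{\varpi u,\varpi v}.$$

Let $\iota$ be a uniform map $[n]\to[n]$, and define $Q_i^*$ by putting $\iota$ in place of $\varpi$. Choose a uniform representative in each fibre of $\iota$, and let $\phi(u)$ be the representative of the fibre containing $u$. With $\varpi$ independent of $\phi$, the map $\varpi\circ\phi$ has the law of $\iota$.

Average over $\phi$ with $\varpi$ fixed. By symmetry and the vanishing sums, $\mathbb E[Q_i^*\mid\varpi]=k_iQ_i$, where
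$$k_i=\mathbb P(\phi\text{ fixes } i\text{ given points})+O(1/n)\ge e^{-2}-o(1).$$
Jensen's inequality gives $\mathbb Ee^{xQ_i}\le\mathbb Ee^{xQ_i^*/k_i}$ for all real $x$.

The variable $Q_1^*$ is a sum of independent centred terms of size $O(nr\eta^2)=o(1)$, with total variance tending to $2\tau_*^2$. So every exponential moment of $Q_1$ is bounded. The combinatorial central limit theorem [4] gives $Q_1\Rightarrow\sqrt2\,\tau_*\mathcal N$.

For martingale differences and $k\ge2$, we have $\|\sum Y_j\|_{L^k}^2\le(k-1)\sum\|Y_j\|_{L^k}^2$; see [18]. Applying this twice gives $\|Q_2^*\|_{L^k}\le Cknr\eta^2$. So every exponential moment of $Q_2$ tends to $1$. Together these facts give $\limsup\mathbb EL^2\le e^{\tau_*^2}$.

Now let $\tau_*>0$, so that $n^3r^2\to\infty$. Consider $S_r$ under the inhomogeneous law. Substitute $x_e-r=Y_e+ra_e$, where the $Y_e$ are independent and centred. The constant part of $S_r$ is
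$$(1+o(1))\,n^{3/2}r\|a\|^2/\sqrt2+O(\sqrt n\,r\eta^2)\to\tau_*.$$
The linear part has variance $O\bigl(nr(1+\eta)\|a\|^2+r\eta^2/n\bigr)=o(1)$. The quadratic part has variance tending to $1$.

In the $k$th cumulant of $\sum Y_eY_{e'}$, $k\ge3$, a tuple of cherries contributes only if its union is connected and each edge of the union is used at least twice. So the union has $j\le k$ edges and at most $j+1$ vertices. Unions with $j=2$ contribute $O(n^3r^2)$. Those with $j\ge3$ contribute at most
$$n^{1+o(1)}(nr)^j=o\bigl((n^3r^2)^{j/2}\bigr).$$
Both amounts are $o((n^3r^2)^{k/2})$. Hence $S_r\Rightarrow\mathcal N+\tau_*$. The same calculation with zero array gives $S_r\Rightarrow\mathcal N$ under the binomial graph.

For bounded continuous $w$, it follows on expanding the square that
$$\limsup\mathbb E\bigl(L-w(S_r)\bigr)^2\le\mathbb E\bigl(e^{\tau_*\mathcal N-\tau_*^2/2}-w(\mathcal N)\bigr)^2.$$
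Truncations of $w(x)=e^{\tau_*x-\tau_*^2/2}$ make the right side arbitrarily small. ∎

**Proposition 4.** *Theorems 1(ii) and 2 hold if $q\to0$ and $\tau_0\le n^{1/7}$.*

*Proof.* Suppose first that $m\ge\sqrt n$. Take $r=(m+m^{11/20})/N$, so that $r\sim q$. Proposition 2 gives $H_T=O(n^{1.34-3/2+1/7})=o(1)$ w.h.p.

By Pinsker's inequality, the complement of $G_T$ is within $o(1)$, in total variation, of a mixture of graphs with independent edges of probabilities $P_{uv}(T)$. Its law is invariant under relabelling, so we may relabel these graphs at random. In particular, w.h.p. $G_T$ has between $m$ and $m+2m^{11/20}$ non-edges.

By Corollary 1(iv), step $M$ occurs before time $2\ell$. For $T\le t\le2\ell$ we have $D=O(nq)=o(\alpha)$. So Corollary 1(iii) and Lemma 3 give $\|f\|_\infty^2\le n^{o(1)}/(\alpha+n)$.

Given the past, each new edge has density $1+O(\|f\|_\infty)$ with respect to a uniform choice, and hence relative entropy $O(\|f\|_\infty^2)$. Switch to uniform choices if the bound on $f$ ever fails. The remaining steps up to $M$ then have total relative entropy at most
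$$\frac{n^{o(1)}m^{11/20}}{\alpha+n}\le n^{1/10+o(1)}\sqrt{nq/\alpha}\le n^{1/10-1/4+1/14+o(1)}\to0.$$

Thus, up to $o(1)$ in total variation, the complement of $G_\alpha(n,M)$ arises from the relabelled mixture by deleting uniformly chosen edges until $m$ remain. The same deletion turns the binomial graph of density $r$ into $G(n,m)$, again up to $o(1)$.

By Proposition 3 and (2.3), w.h.p.
$$n^{3/2}r\|a\|^2/\sqrt2\sim\tau,\qquad nr\max a_{uv}^2\le\tau_0\,n^{-1/2+o(1)}\to0.$$
So Lemma 5 applies when $\tau\to\tau_*<\infty$. If $\tau_*=0$, the distance tends to $0$.

If $\tau_*>0$, consider the binomial graph, with $m'$ edges, say. It satisfies
$$
\sqrt2\,n^{3/2}rS_r=\sum_u(d_u-\nu r)^2-2\sum_e(x_e-r)^2=V-V^0_{m'}+O_p(nr).
$$
By the correlation formula of Lemma 1, $S_r$ differs by $o_p(1)$ from the statistic $S$ of the graph left after deletion. The likelihood ratio after deletion is a conditional expectation of $L$, and $L$ is bounded in $L^2$. So that ratio is $\exp(\tau_*S-\tau_*^2/2)+o_p(1)$. Complementation preserves $V$, and both theorems follow.

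If $\tau\to\infty$, fix $x>0$ and continue deleting until $m_1=\lfloor xm/\tau\rfloor$ edges remain. This cannot increase the distance, and $m_1\ge\sqrt n$ by (2.3). Up to $o(1)$, the deletion may begin by retaining edges independently, so that $m_1+m_1^{11/20}$ remain on average. That leaves the array $(a_{uv})$ unchanged. By the preceding argument, the distance is at least $\Psi(x)-o(1)$. Let $x\to\infty$.

Finally, let $m<\sqrt n$. Then $\tau\to0$ by (2.3), and we have just shown that the snapshot with $\lceil\sqrt n\rceil$ non-edges is asymptotically uniform. Afterwards all degrees are $n-O(\sqrt n)$. Each of the remaining $O(\sqrt n)$ steps has relative entropy $O(1/n)$ with respect to a uniform step. So the distance tends to $0$. ∎

Propositions 1 and 4 cover all cases with bounded $\tau$, so Theorem 2 is proved.

## 7. Proof of Theorem 1(ii): The Remaining Cases

We may now assume that $\tau_0\to\infty$, and that either $q\asymp1$ or $\tau_0>n^{1/7}$. By (2.1), $\tau\to\infty$, so we must show that the distance tends to $1$.

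**Proposition 5.** *The distance tends to $1$ if $\tau_0\to\infty$ and $\min(\alpha,nq)\ge n^{1/200}$.*

*Proof.* Let $\varepsilon=n^{-1/600}$ and $\beta_j=\alpha+\nu p_j$. At step $j$, write $\beta=\beta_j$ and $\bar c=\nu q_j$. By Lemmas 3 and 4 and Corollary 1(iii), w.h.p. for all $j\le M$,
$$\|X\|_\infty\le\varepsilon\min(\beta,\bar c),\qquad\|A-q_jJ\|_{op}\le\varepsilon\bar c.\tag{7.1}$$

The next edge contains $u$ with probability $2y_u(Ay)_u/y^TAy$, and $Ay=\bar c\mathbf 1-X+AX/\beta$. Under (7.1),
$$
y^TAy=n\bar c-\frac{2V}\beta+O\Bigl(\frac{\varepsilon\bar cV}{\beta^2}\Bigr)=n\bar c\Bigl(1+O\bigl(\varepsilon^2\min(1,\bar c/\beta)\bigr)\Bigr),
$$
$$
\sum_uX_uy_u(Ay)_u=-V+(1+O(\varepsilon))\frac{\bar cV}\beta.
$$
In this proof let $V_j=V(G_\alpha(n,j))$. By (3.1), the conditional mean of $V_{j+1}$ is
$$2-\frac4n+\Bigl(1-\frac2{N-j}+\frac{4+O(\varepsilon)}{n\beta_j}\Bigr)V_j,\tag{7.2}$$
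and its conditional variance is $O(V_j/n)$. If (7.1) ever fails, continue $V_j$ deterministically by (7.2), without the error term. Put
$$\Pi_j=\prod_{j\le i<M}\Bigl(1-\frac2{N-i}+\frac{4-C\varepsilon}{n\beta_i}\Bigr)\asymp\Bigl(\frac{q\beta_M}{q_j\beta_j}\Bigr)^2.$$
Replacing $-C$ by $C$ changes $\Pi_j$ by a factor $1+O(\varepsilon\ell)$. So $\mathbb EV_M\asymp\sum_{j=1}^M\Pi_j$, and $\Pi_j\mathbb EV_j\le\mathbb EV_M$.

The uniform means $V_j^0$ satisfy (7.2) without the term involving $\beta_j$. Consequently $(2-4/n)\sum_{j=1}^M\Pi_j=V_M^0+\Theta$, where
$$
\Theta=\sum_{j<M}\Pi_{j+1}\frac{(4-C\varepsilon)V_j^0}{n\beta_j}\ge c\,n^3q^2\beta_M^2\int_0^p\frac{s\,ds}{(\alpha+\nu s)^3}=\frac{c\,n^3p^2q^2}{2\alpha}.
$$
Iterating (7.2), $V_M$ is at least $V_M^0+\Theta$ plus a martingale sum. This sum has variance
$$O\Bigl(\sum_j\Pi_j^2\,\mathbb EV_j/n\Bigr)=O\bigl((V_M^0+\Theta)^2/n\bigr).$$
Since $\Theta\ge c\tau_0V_M^0/\sqrt n$ and $\tau_0\to\infty$, w.h.p. $V_M\ge V_M^0+\Theta/2$. By Lemma 1, this event has probability $o(1)$ for $G(n,M)$. ∎

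In the other cases we count cherries.

**Lemma 6 (Excess of cherries).** *Let $n^{-1/2}\le\rho=o(1)$. Suppose a graph has independent edges, with $\hat m$ edges on average and all edge probabilities at most $n^{o(1)}\hat m/N$. Suppose its expected degrees are $(2\hat m/n)(1+a_u)$, where $\|a\|_3=O(1)$ and $\|a\|^2\ge0.9\rho$. Let $k$ satisfy $1+\rho/40\le k/\hat m\le1+\rho/10$, and put*
$$E=\rho^2\min(k,k^2/n).$$
*With probability at least $1-2e^{-cE}$, the graph has at most $k$ edges and at least $(1+\rho/2)2k^2/n$ cherries. If $E\to\infty$, then w.h.p. $G(n,k)$ has fewer cherries than this.*

*Proof.* Chernoff's bound handles the edges. The number $Y$ of cherries has mean
$$\frac{2\hat m^2}n\bigl(1+\|a\|^2-O(n^{-1+o(1)})\bigr)\ge(1+0.6\rho)\frac{2k^2}n.$$
Janson's inequality [11, Theorem 2.14] states that $\mathbb P(Y\le\mathbb EY-x)\le\exp(-x^2/(2\bar\Delta))$. Here $\bar\Delta$ is the expected number of ordered pairs of cherries sharing an edge, equal pairs included. Since $\|a\|_3=O(1)$, we have $\bar\Delta=O(k^2/n+k^3/n^2)$. This proves the first claim.

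In $G(n,k)$ the number of cherries has mean at most $2k^2/n$. Its variance is $O(k^2/n)$ by Lemma 1, and Chebyshev's inequality finishes the proof. ∎

*Completion of the proof of Theorem 1(ii).* Suppose that Proposition 5 does not apply. If $nq<n^{1/200}$, then $\tau_0>n^{1/7}$ forces $\alpha\le n^{2/5}$. Otherwise $\alpha<n^{1/200}$. So one of the following two cases occurs.

*Case 1: $\alpha\le n^{2/5}$, $p\ge n^{-1/50}$ and $\tau_0>n^{1/7}$.* Then $m\ge\alpha n^{0.64}$. Take $\rho=p^2/\alpha$, $r=q/(1+\rho/20)$ and $k=m$. By Proposition 3, w.h.p. Lemma 6 applies to $\pi_T$, and $E\ge n^{-0.48}m/\alpha\to\infty$. Proposition 2 gives
$$H_T=O(n^{-0.66}m/\alpha)=o(E).$$
Apply (6.1) to a multiple of the indicator of the exceptional event in Lemma 6. That event has $\mu_T$-probability $O((1+H_T)/E)=o(1)$.

So w.h.p. the complement of $G_T$ has at most $m$ edges and at least $(1+\rho/2)2m^2/n$ cherries. It is then contained in the complement of $G_\alpha(n,M)$. By Lemma 6, the number of cherries distinguishes that complement from $G(n,m)$.

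*Case 2: $\alpha<n^{1/200}$ and $p<n^{-1/50}$.* Here $M\asymp\tau_0\alpha\sqrt n$. Take $\rho=1/\alpha$ and $k=M$, so that $E\to\infty$. By Theorem 3(i), w.h.p. $G_\alpha(n,M)$ contains $K((1-\rho/20)p)$.

Given the $\gamma_u$, the latter graph has independent edges, with $a_u=\gamma_u-1+\tilde O(n^{-1/50})$. Hence $\|a\|^2\sim\rho$ w.h.p., and Lemma 6 applies. The number of cherries distinguishes $G_\alpha(n,M)$ from $G(n,M)$. ∎

## 8. Afterword

For the digraphs of [15] and for the multigraph process, the likelihood of a trajectory depends only on its final degrees, so the snapshot loses no information. In the simple graph process, a vertex that gets ahead has fewer partners left. This restoring force is the term $-\lambda f$ in (3.4). It wears away the traces of preferential attachment in the snapshot, while the trajectory retains them.

Theorem 1, like the theorem of [15], assumes that $\alpha\to\infty$. For fixed $\alpha$ we have not determined when the last few missing edges become uniform. Lemma 2 holds for fixed $\alpha$ too, and it suggests that the answer depends on the tail of $1/\gamma_u$, with a change of behaviour at $\alpha=2$. Connectedness for $\alpha\le1$ also lies outside the range of Theorem 3.
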